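\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[Vop\v{e}nka's Principle and torsion classes]{An elementary proof of the equivalence of Vop\v{e}nka's Principle, Maximum Deconstructibility, and single generation of torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cox showed that Vop\v{e}nka's Principle, Maximum Deconstructibility, and single generation of all torsion classes of abelian groups are equivalent. His proof depends on Prze\'zdziecki's almost full embedding of graphs into abelian groups, and on a characterization of deconstructibility by elementary submodels. We give a short proof of the whole equivalence that uses neither. The main step attaches to each structure $X$ in a countable language an explicit group $G_X$, so that any nonzero homomorphism $G_X\to G_Y$ yields an elementary embedding $X\to Y$.
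\end{abstract}

\maketitle

\section{Introduction}

A class of modules is \emph{deconstructible} when it consists of the transfinite extensions of some set of its members. Such classes are precovering \cite{SS}, which accounts for their role in relative homological algebra. Every deconstructible class is closed under filtrations and has a weak form of closure under quotients, recalled in Section \ref{sec_Prelims}. \textbf{Maximum Deconstructibility}, introduced by Cox \cite{CoxMD}, says that over any ring these two properties suffice for deconstructibility.

Cox \cite{CoxMD} derived this principle from Vop\v{e}nka's Principle, and Cox, Poveda and Trlifaj \cite{CPT} used torsion classes to show that it requires large cardinals. Much earlier, G\"obel and Shelah \cite{GS} had deduced from Vop\v{e}nka's Principle that torsion classes of abelian groups are singly-generated. The following theorem closes the circle.

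\begin{theorem}[Cox \cite{CoxVP}]\label{thm_Main}
These five statements are equivalent:
\begin{enumerate}
\item\label{item_VP} Vop\v{e}nka's Principle.
\item\label{item_MD} Maximum Deconstructibility.
\item\label{item_Quot} All filtration-closed, quotient-closed classes of abelian groups are deconstructible.
\item\label{item_TorDec} All torsion classes of abelian groups are deconstructible.
\item\label{item_TorGen} All torsion classes of abelian groups are singly-generated.
\end{enumerate}
\end{theorem}

Two of the implications are substantial, and in \cite{CoxVP} each rests on an earlier paper. We prove both directly.

For \eqref{item_TorGen}$\implies$\eqref{item_VP}, Cox applies Prze\'zdziecki's functor \cite{Prz} to a rigid class of graphs, and then analyzes a transfinite hierarchy for the torsion closure. The functor is built by extending Corner's realization theorem \cite{Corner} to certain rings of size continuum, realizing the category ring of countable graphs as an endomorphism ring, and taking colimits. The later construction of G\"obel and Prze\'zdziecki \cite{GP} also starts from a realization theorem. We use instead a group defined by the single formula \eqref{eq_Group}. It needs no realization theorem, completion or colimit, and the hierarchy is not needed either. The saving is possible because we only extract one embedding from a nonzero homomorphism, and never compute a $\Hom$ group. Two ideas are borrowed. Marking subgroups by divisibility by different primes is classical (see \cite[\S\S88--89]{Fuchs}). Using countable configurations as basis vectors, and then passing to a support of maximal size, comes from Prze\'zdziecki \cite[Section 3]{Prz}.

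For \eqref{item_VP}$\implies$\eqref{item_MD} we keep the plan of \cite{CoxMD}, which is to reflect membership in the class to small submodules and then build filtrations. There the plan is carried out with a large cardinal consequence of Vop\v{e}nka's Principle, stationary sets of reflecting models, and a ``top-down'' characterization of deconstructibility (see also \cite{CoxSurvey}). Here it takes one application of Vop\v{e}nka's Principle and one induction on cardinals.

\section{Preliminaries}\label{sec_Prelims}

We work in ZFC, so classes are definable from parameters and statements about all classes are schemes. The proofs read equally well in G\"odel--Bernays set theory, and do not use global choice. Structures are nonempty, languages are sets of finitary symbols, and classes of modules are closed under isomorphism.

\textbf{Vop\v{e}nka's Principle} says that every proper class of structures in a common language has members $X\ne Y$ such that $X$ embeds elementarily into $Y$ (see \cite{Jech}). As is well known, it is enough to verify this for countable languages.\footnote{Here is the reduction. By \cite{VPH}, every set carries a binary relation whose only endomorphism is the identity. Fix such a relation $\rho$ on the set $\Phi$ of formulas of the given language. Replace each $X$ by $X\sqcup\Phi$, equipped with $\rho$, a predicate for $\Phi$, and for each $n$ the $(n+1)$-ary relation ``$X\models\varphi(x_1,\dots,x_n)$''. An embedding between two such structures fixes $\Phi$ pointwise, so it restricts to an elementary embedding of the original structures.}

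For a collection $\mathcal C$ of $R$-modules, $\Filt(\mathcal C)$ is the class of unions of continuous well-ordered chains $\langle N_i\rangle$ of modules with $N_0=0$ and each $N_{i+1}/N_i$ isomorphic to a member of $\mathcal C$. We call $\mathcal C$ \textbf{filtration-closed} if $\Filt(\mathcal C)\subseteq\mathcal C$. Refining chains shows that $\Filt(\mathcal C)$ is always filtration-closed. We call $\mathcal C$ \textbf{deconstructible} if $\mathcal C=\Filt(\mathcal C_0)$ for a set $\mathcal C_0\subseteq\mathcal C$.

The class $\mathcal C$ is \textbf{quotient-closed} if the implication
\begin{equation}\label{eq_Quot}
N\in\mathcal C\implies M/N\in\mathcal C \tag{Q}
\end{equation}
holds for all $M\in\mathcal C$ and all submodules $N\subseteq M$. It is \textbf{eventually almost everywhere closed under quotients} (cf.\ \cite[Definition 5.1]{CoxMD}) if \eqref{eq_Quot} holds for traces of elementary submodels. We take this in the following weak form. There is a regular uncountable $\kappa$ such that for each $M\in\mathcal C$ there are an $H_\theta$ containing $M,R,\kappa$ and an expansion $\mathfrak A$ of $(H_\theta,\in)$ in a countable language with this property: \eqref{eq_Quot} holds for $N=\langle\mathfrak N\cap M\rangle$ whenever $M,R,\kappa\in\mathfrak N\prec\mathfrak A$ and $\mathfrak N\cap\kappa$ is transitive.\footnote{One may demand this of all large regular $\kappa$, or prescribe $\mathfrak A$. Such variants imply the form given here and hold for quotient-closed classes, so our proof of Theorem \ref{thm_Main} covers them too.} Maximum Deconstructibility is the statement that, over every ring, each filtration-closed class with this property is deconstructible.

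An \textbf{operation} on $M$ is any function $M^k\to M$ with $0\le k<\omega$. If $F$ is a set of operations, \textbf{$F$-closed} means closed under each member of $F$. Elementary submodels enter only through the following translation.

\begin{fact}\label{fact_Skolem}
Let $\mathcal C$ be eventually almost everywhere closed under quotients, with witness $\kappa$. Each $M\in\mathcal C$ has a set $Q$ of at most $\kappa$ operations such that \eqref{eq_Quot} holds for all $Q$-closed submodules $N$.
\end{fact}

\begin{proof}
Add to $\mathfrak A$ Skolem functions, and constants for $M$, $R$ and all ordinals $\le\kappa$. Each term defines an operation on $M$, once values outside $M$ are replaced by $0$. Let $Q$ be the set of these operations. If $N$ is a $Q$-closed submodule, its Skolem hull $\mathfrak N$ satisfies $\kappa\subseteq\mathfrak N$ and $\mathfrak N\cap M=N$.
\end{proof}

A \textbf{torsion class} \cite{Dickson} is a class of abelian groups closed under homomorphic images, extensions and set-indexed direct sums. An example is ${}^{\perp_0}G=\{A:\Hom(A,G)=0\}$, for any abelian group $G$. A torsion class is \textbf{singly-generated} if it is the least torsion class containing some group $A$. Torsion classes are filtration-closed, by induction along the filtration: a successor term is an extension, and a limit term is an image of the direct sum of the earlier terms.

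\section{Proof of Theorem \ref{thm_Main}}

\subsection*{The implication \eqref{item_VP}$\implies$\eqref{item_MD}}

We begin with a version of the familiar L\"owenheim--Skolem consequence of Vop\v{e}nka's Principle (compare Stavi's theorem in \cite{MV}).

\begin{lemma}\label{lem_LS}
Assume Vop\v{e}nka's Principle, and let $\mathcal C$ be a class of $R$-modules. For each infinite cardinal $\mu$ there is a cardinal $\mu^*>\mu$ such that, for every $M\in\mathcal C$ and every set $F$ of at most $\mu$ operations on $M$, some $F$-closed submodule of $M$ lies in $\mathcal C$ and has size at most $\mu^*$.
\end{lemma}

\begin{proof}
By an \emph{algebra} we mean a module in $\mathcal C$ expanded by a $\mu$-indexed list of operations of each arity. Call an algebra \emph{minimal} if no algebra of smaller cardinality embeds into it. Every algebra contains a copy of a minimal one, so it suffices to bound the sizes of minimal algebras.

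For each such size $\nu$, let $Z_\nu$ be the disjoint union of all minimal algebras with universe $\nu$. View it as a relational structure, and add the equivalence relation whose classes are the summands. If the sizes were unbounded, some $Z_\nu$ would embed into a $Z_{\nu'}$ with $\nu\ne\nu'$. A summand of $Z_\nu$ would then embed into a summand of $Z_{\nu'}$. This forces $\nu<\nu'$ and contradicts the minimality of the latter summand.
\end{proof}

Now let $\mathcal C$ be filtration-closed and eventually almost everywhere closed under quotients, with witness $\kappa$. Taking $\mu^*$ least in Lemma \ref{lem_LS}, put
\[
\lambda=\sup\{\kappa,\kappa^*,\kappa^{**},\dots\}.
\]
Let $\mathcal C_0$ be a set of representatives for the members of $\mathcal C$ of size less than $\lambda$, and let $\mathcal D=\Filt(\mathcal C_0)\subseteq\mathcal C$.

\begin{claim}\label{clm_Induction}
Let $\nu\ge\lambda$ be a cardinal. If $M\in\mathcal C$ and $F$ is a set of fewer than $\nu$ operations on $M$, then $M$ has an $F$-closed submodule $N\in\mathcal D$ with $|N|<\nu$.
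\end{claim}

\begin{proof}
We induct on $\nu$. The case $\nu=\lambda$ holds by the choice of $\lambda$, and the case of a larger limit cardinal is immediate from the earlier cases. So assume the claim for $\nu$. To prove it for $\nu^+$, let $M\in\mathcal C$ and $|F|\le\nu$. Take $Q$ from Fact \ref{fact_Skolem}, and write $F\cup Q$ as the union of an increasing chain $\langle F_i:i<\cf\nu\rangle$ with $Q\subseteq F_i$ and $|F_i|<\nu$.

We build a continuous chain $\langle N_i:i<\cf\nu\rangle$ of submodules of $M$, starting with $N_0=0$, such that
\[
N_{i+1}\text{ is $F_i$-closed},\qquad N_{i+1}/N_i\in\mathcal D,\qquad |N_{i+1}|<\nu .
\]
Its union will be $F$-closed, in $\mathcal D$, and of size at most $\nu$, as required.

Suppose the chain is built up to and including $N_i$. Then $N_i\in\mathcal D\subseteq\mathcal C$, and $N_i$ is either $0$ or $Q$-closed, so $M/N_i\in\mathcal C$. Also $|N_i|<\nu$, since $i<\cf\nu$. Choose a representative $\bar x\in M$ of each coset $x\in M/N_i$. For each $k$-ary $f\in F_i$ and each $a\in N_i^k$, consider the operation
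\[
(x_1,\dots,x_k)\longmapsto f(\bar x_1+a_1,\dots,\bar x_k+a_k)+N_i
\]
on $M/N_i$. There are fewer than $\nu$ of these, so by the induction hypothesis some submodule $N_{i+1}/N_i\in\mathcal D$ of size less than $\nu$ is closed under all of them. Then $|N_{i+1}|<\nu$. Every element of $N_{i+1}$ has the form $\bar x+a$ with $x\in N_{i+1}/N_i$ and $a\in N_i$, so $N_{i+1}$ is $F_i$-closed.
\end{proof}

Given $M\in\mathcal C$, apply the claim with $F$ the set of all constants of $M$ and $\nu$ large. It gives $M\in\mathcal D$. Hence $\mathcal C=\Filt(\mathcal C_0)$.

\subsection*{The implications \eqref{item_MD}$\implies$\eqref{item_Quot}$\implies$\eqref{item_TorDec}$\implies$\eqref{item_TorGen}}

These are routine, and we argue as in \cite{CoxVP}. The first holds because a quotient-closed class satisfies \eqref{eq_Quot} for all $N$. The second holds because torsion classes are filtration-closed and quotient-closed. For the third, let $\mathcal T=\Filt(\mathcal C_0)$ be a torsion class, where $\mathcal C_0$ is a set, and let $A=\bigoplus_{C\in\mathcal C_0}C\in\mathcal T$. Any torsion class containing $A$ includes $\mathcal C_0$, and hence includes $\Filt(\mathcal C_0)$. So $A$ generates $\mathcal T$.

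\subsection*{The implication \eqref{item_TorGen}$\implies$\eqref{item_VP}}

Write $\mathbb Q^{(I)}$ for the rational vector space with basis $I$, and $\mathbb Z^{(I)}$ for the subgroup generated by $I$. For $g\in\mathbb Q^{(I)}$, let $\supp g\subseteq I$ be the finite set of basis vectors with nonzero coefficient in $g$. For a prime $p$, let $\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. As usual, $n=\{0,\dots,n-1\}$.

Fix a countable language. For a structure $X$, regard each sequence $s\in X^\omega$ as an assignment to the variables $v_0,v_1,\dots$. For each finite $J\subseteq\omega$ and each formula $\varphi$, define linear maps by their values on the basis:
\begin{align*}
r_J&:\mathbb Q^{(X^\omega)}\to\mathbb Q^{(X^J)}, & r_J(s)&=s\res J,\\
e_\varphi&:\mathbb Q^{(X^\omega)}\to\mathbb Q^{(X^\omega)}, & e_\varphi(s)&=
\begin{cases}0&\text{if }X\models\varphi[s],\\ s&\text{otherwise.}\end{cases}
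\end{align*}
There are countably many $J$ and $\varphi$, so we can list all these maps as $\langle\tau_p:p\text{ prime}\rangle$, with the same indexing for every $X$. Define
\begin{equation}\label{eq_Group}
G_X=\bigl\{g\in\mathbb Q^{(X^\omega)}:\text{for each $p$, all coefficients of $\tau_p(g)$ lie in }\mathbb Z_{(p)}\bigr\}. \tag{$*$}
\end{equation}
This is a group containing $\mathbb Z^{(X^\omega)}$. In particular, $G_X\ne0$.

\begin{theorem}\label{thm_Group}
If there is a nonzero homomorphism $f:G_X\to G_Y$, then there is an elementary embedding $X\to Y$.
\end{theorem}

\begin{proof}
\emph{Step 1: divisibility.} Suppose $g\in\mathbb Z^{(X^\omega)}$ and $\tau_p(g)=0$. Then $g/p^k\in G_X$ for every $k$, because $p$ is invertible in $\mathbb Z_{(q)}$ for all primes $q\ne p$. So the coefficients of $\tau_pf(g)=p^k\tau_pf(g/p^k)$ lie in $\bigcap_kp^k\mathbb Z_{(p)}=0$. That is, $\tau_pf(g)=0$. Taking $g=s-s'$ and $g=s$, respectively, we get for all $s,s'\in X^\omega$:
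\begin{enumerate}[label=(\alph*)]
\item\label{item_a} if $s\res J=s'\res J$, then $r_Jf(s)=r_Jf(s')$;
\item\label{item_b} if $X\models\varphi[s]$, then $Y\models\varphi[u]$ for every $u\in\supp f(s)$.
\end{enumerate}

\emph{Step 2: a maximal support.} For $t\in X^n$, let
\[
S(t)=\supp r_nf(s)\subseteq Y^n,
\]
where $s\in X^\omega$ is any extension of $t$. By \ref{item_a}, the choice of $s$ does not matter. Each member of $S(s\res n)$ is the restriction of a member of $\supp f(s)$, and the finitely many members of $\supp f(s)$ have distinct restrictions to $n$ when $n$ is large. Hence, for each $s$,
\begin{equation}\label{eq_Bound}
|S(s\res n)|\le|\supp f(s)|,\quad\text{with equality for all large }n. \tag{$**$}
\end{equation}

Some $f(s)$ is nonzero, since $G_X/\mathbb Z^{(X^\omega)}$ is torsion and $G_Y$ is torsion-free. So some $S(t)$ is nonempty. Moreover, we can choose $t$ with $S(t)\ne\emptyset$ so that no finite extension $t'$ of $t$ has $|S(t')|>|S(t)|$. Otherwise there would be a chain $t_0\subsetneq t_1\subsetneq\cdots$ with $|S(t_k)|$ unbounded, and $s=\bigcup_kt_k$ would violate \eqref{eq_Bound}.

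Fix such a $t$, say of length $n$, and fix $c\in S(t)$. For every $s\in X^\omega$ extending $t$, \eqref{eq_Bound} and the choice of $t$ give $|\supp f(s)|\le|S(t)|$. So restriction to $n$ is a \emph{bijection} from $\supp f(s)$ onto $S(t)$. Let $\hat s$ be the unique member of $\supp f(s)$ extending $c$.

\emph{Step 3: the embedding.} Let $i\ge n$ and $J=n\cup\{i\}$. For $s$ extending $t$, restriction to $J$ is injective on $\supp f(s)$, so no terms cancel in $r_Jf(s)$. Thus $\hat s\res J$ is the unique member of $\supp r_Jf(s)$ extending $c$. By \ref{item_a}, it depends only on $s(i)$. So there is a function $h_i:X\to Y$ with
\[
\hat s(i)=h_i(s(i))\quad\text{for all $s\in X^\omega$ extending $t$.}
\]
Applying \ref{item_b} to the formula $v_i=v_n$ and the sequence $t^\frown(x,x,\dots)$ gives $h_i(x)=h_n(x)$. So all the $h_i$ are the same function $h$.

Finally, suppose $X\models\varphi(x_0,\dots,x_k)$. Apply \ref{item_b} to the formula $\varphi(v_n,\dots,v_{n+k})$, any $s$ extending $t^\frown(x_0,\dots,x_k)$, and $u=\hat s$. It gives $Y\models\varphi(h(x_0),\dots,h(x_k))$. As $\varphi$ was arbitrary, $h$ is an elementary embedding.
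\end{proof}

Now assume \eqref{item_TorGen}, and let $\mathcal K$ be a proper class of structures in a countable language. For an abelian group $A$, put
\[
\mathcal K_A=\{Y\in\mathcal K:\Hom(A,G_Y)\ne0\},
\]
and let $\mathcal T$ be the class of those $A$ for which $\mathcal K_A$ is a set. Then $\mathcal T$ is a torsion class, because
\[
\mathcal K_{B/A}\subseteq\mathcal K_B\subseteq\mathcal K_A\cup\mathcal K_{B/A}\quad\text{for }A\subseteq B,
\qquad\text{and}\qquad
\mathcal K_{\bigoplus_iA_i}=\bigcup_i\mathcal K_{A_i}.
\]
Let $A\in\mathcal T$ generate $\mathcal T$, and pick $X\in\mathcal K\setminus\mathcal K_A$. The torsion class ${}^{\perp_0}G_X$ contains $A$, so it includes $\mathcal T$. Since $G_X\ne0$, it follows that $G_X\notin\mathcal T$. Thus $\mathcal K_{G_X}$ is a proper class, and in particular it has a member $Y\ne X$. By Theorem \ref{thm_Group}, $X$ embeds elementarily into $Y$. This proves \eqref{item_VP} and completes the proof of Theorem \ref{thm_Main}. \qed

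\section{Open Questions}

Cox \cite{CoxVP} asks whether Vop\v{e}nka's Principle already follows from deconstructibility of the $\mathcal X$-Gorenstein Projective modules, for all rings and all classes $\mathcal X$. Our argument does not settle this, since those classes are governed by $\operatorname{Ext}$ and Theorem \ref{thm_Group} concerns $\Hom$. Is there a comparably explicit construction, over a suitable ring, in which the nonvanishing of $\operatorname{Ext}^1$ produces an elementary embedding?

\end{document}
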